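\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm2}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\T}{\mathcal T}
\renewcommand{\S}{\mathcal S}
\renewcommand{\P}{\mathcal P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\bdy}{\partial}
\newcommand{\G}{\Gamma}
\newcommand{\hchi}{\widehat\chi}

\begin{document}
\title[Pumping connected normal surfaces]{Pumping connected normal surfaces in knot- and link-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that connected normal surfaces obey a pumping theorem. For a compact, orientable $3$--manifold whose boundary is empty or consists of tori, one can compute a size beyond which every connected normal surface can be exchanged both for a smaller and for a larger one with the same carrier. A prescribed genus and prescribed boundary slopes can be kept. Two algorithms follow. The first decides if there is a connected essential surface satisfying given boundary conditions, with or without a given genus. Its planar case answers two questions left open by Jaco, Rubinstein and Sedgwick. The second decides, in a hyperbolic manifold, if there are infinitely many such surfaces, and finds them all when there are not. In particular, one can decide if a hyperbolic knot has infinitely many incompressible Seifert surfaces, or infinitely many essential tangle decompositions. The proof adapts the re-writing methods of Makanin and Rips so that they keep track of connectivity and genus.
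\end{abstract}

\maketitle

\section{Introduction}

Every normal surface is a sum of surfaces from a finite, constructible set \cite{Haken}. This description does not say which sums are connected, and so it does not settle questions that ask for a single connected surface with several properties at once.

A compact, orientable $3$--manifold bounded by one or more tori is a \emph{link-manifold}. Jaco, Rubinstein and Sedgwick \cite{JRS} gave an algorithm to decide if a link-manifold contains an essential planar surface. They posed the following refinements, which they solved only when the boundary is connected \cite[Section 5]{JRS}.

\medskip\noindent{\footnotesize CONDITION} $B$. \emph{For a link-manifold $M$ and a boundary torus $B$, decide if some essential planar surface meets $B$.}

\medskip\noindent{\footnotesize CONDITION} $B_\gamma$. \emph{For a slope $\gamma$ on $B$, decide if some essential planar surface meets $B$ in the slope $\gamma$.}

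\medskip
As they explain, a planar surface meeting $B$ may be the sum of a surface of high genus and of planar surfaces that miss $B$. No summand is then a solution. We solve both problems, in every genus. Essential surfaces in this paper are connected and orientable. By a \emph{set of conditions} $\P$ on such a surface we mean any finite list of requirements of the following kinds:
\begin{itemize}
\item[-] it meets, or it misses, a given boundary torus;
\item[-] it meets a given boundary torus in a given slope, or in a given number of curves of a given slope;
\item[-] it separates, or it does not separate;
\item[-] it has a given genus.
\end{itemize}

\begin{thm2}
Let $M$ be a compact, orientable, irreducible, $\bdy$--irreducible $3$--manifold whose boundary is empty or consists of tori. Given $M$ and a set of conditions $\P$, there is an algorithm that constructs an essential surface satisfying $\P$ or reports that there is none. Conditions $B$ and $B_\gamma$ are decidable for all link-manifolds.
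\end{thm2}

Having found one surface, one would like to find them all, and must first know if there are finitely many. Oertel \cite{Oertel}, extending work of Jaco and Sedgwick \cite{JS}, showed that infinitely many essential surfaces of bounded genus force the presence of one of genus zero or one. Wilson \cite{Wilson} showed that infinitely many incompressible Seifert surfaces force the presence of a closed essential surface. These are necessary conditions. We give a decision procedure.

\begin{thm2}
Given a compact, orientable $3$--manifold whose interior is hyperbolic of finite volume, and a set of conditions $\P$, there is an algorithm to decide if infinitely many isotopy classes of essential surfaces satisfy $\P$. If not, it constructs a finite list in which each class is represented.
\end{thm2}

This applies to the incompressible Seifert surfaces of a hyperbolic knot, to the essential tangle decompositions of a hyperbolic link, and to the connected incompressible surfaces in a closed hyperbolic manifold.

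Both results come from Theorem \ref{pump}, in which incompressibility plays no part. Informally, it reads as follows.

\begin{thm2}
Above a computable size, a connected normal surface can be made smaller, and can be made larger, without disconnecting it and without changing its disk types or any of the data listed in $\P$.
\end{thm2}

The smaller surface replaces the classical step of finding a solution among the fundamental surfaces. The larger surface gives the test for finiteness.

Agol, Hass and Thurston \cite{AHT} count the components of a given normal surface as orbits of a system of interval isometries. Dunfield, Garoufalidis and Rubinstein \cite{DGR} count possibly disconnected essential surfaces, and single out the recognition of the connected ones in a face of projective solution space as the main obstacle to going further. Lee \cite{Lee} describes the connected surfaces under additional hypotheses. We use the model of \cite{AHT}, but must treat all the points of a face together.

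For this we borrow from Makanin's algorithm for word equations \cite{Makanin}, the Rips machine \cite{BF,GLP}, and the shortening argument \cite{RS}. The closest precedent is the work of Dahmani and Guirardel \cite{DG}, who also prove that a search ends by shortening all solutions near a limiting measured foliation. Genus, however, is an additional condition on lengths, and word equations with general length conditions are undecidable \cite{Gambhir}. What saves us is that Euler characteristic is bounded above by twice the number of components. This bound makes it monotone along a subsequence of any infinite re-writing process of bounded complexity (Lemma \ref{repeat}), and makes it vanish on each piece of the limit (Lemma \ref{zero}).

Section 2 collects background. Sections 3 and 4 prove a pumping theorem for systems of intervals. In Section 5 we apply it to normal surfaces, deal with boundary slopes that are not known in advance, and compute the constant. The algorithms are in Section 6. We obtain no estimate of their running time.

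\section{Background Material}

\subsection{Triangulations and slopes}
Throughout, $M$ is compact, connected and orientable, and $\bdy M$ is a possibly empty union of tori. A properly embedded surface is \emph{essential} if it is connected, orientable, incompressible and $\bdy$--incompressible, and is neither a sphere nor parallel into $\bdy M$. The genus of a non-orientable surface is its number of cross caps. We put $\hchi(F)=\chi(F)+|\bdy F|$. Thus $2-2g\le\hchi(F)\le2$ for $F$ connected of genus $g$.

Our triangulation $\T$ has one vertex on each boundary torus; this can be arranged algorithmically \cite[Theorem 2.1]{JRS}. We consider only normal surfaces without trivial boundary curves. The \emph{size} $\|F\|$ is the number of normal disks in $F$, and the \emph{support} of $F$ is the set of disk types that occur in it. Two surfaces have the same support exactly when they have the same carrier in projective solution space.

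Fix a support $\Delta$ and a boundary torus $T$ that it meets. Of the three arc types in a triangle of $T$, at least one does not occur \cite{JS}. For $F$ supported in $\Delta$, let $\bdy_TF=(p,q)$ count the arcs of the other two types. One edge $e_T$ of $T$ then meets $F$ in $p+q$ points. Following $\bdy F$ until it returns to $e_T$ rotates these points by $p$ modulo $p+q$. The ratio $p:q$ determines the slope, and the number of curves is $\gcd(p,q)$. The \emph{length} of a slope is the number of normal arcs in one curve of that slope.

\subsection{Normal surfaces}
The first fact we need is due to Hatcher \cite{Hatcher}.

\begin{lem}\label{pairing}
There are signs $\epsilon_T$, depending only on $\Delta$, so that any two normal surfaces $F,G$ supported in $\Delta$ satisfy $\sum_T\epsilon_T\det(\bdy_TF,\bdy_TG)=0$.
\end{lem}
\begin{proof}
Both surfaces are carried by the branched surface made from one disk of each type in $\Delta$. Orient its boundary track on $T$ so that it always crosses $e_T$ in the same direction. With suitable signs, the sum is the algebraic intersection number of $\bdy F$ and $\bdy G$, oriented by the track. Along an arc of $F\cap G$, a transverse direction to the branched surface orients both $F$ and $G$. At each end of the arc, the two boundary orientations both agree or both disagree with that of the track. So the ends are counted with their usual signs, which cancel.
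\end{proof}

The second is due to Jaco--Oertel \cite{JO} and Jaco--Tollefson \cite{JT}; see also \cite{Tollefson} and \cite[Theorem 2.9]{JRS}.

\begin{thm}\label{carrier}
Suppose $M$ is irreducible and $\bdy$--irreducible, and $F$ is an essential normal surface of least weight in its isotopy class. Then every connected, two-sided normal surface whose support lies in that of $F$ is essential.
\end{thm}

\subsection{Systems of isometries}
Let $D$ be a finite disjoint union of compact intervals. Let $X$ be a finite family of isometries between nondegenerate closed subintervals of $D$, called \emph{bases}, and suppose the bases cover $D$. A \emph{word} is a composite of members of $X$ and their inverses. Orbits are formed using the restrictions of the members of $X$ to the interiors of their bases. Let $E$ be the union of those orbits of endpoints of bases that are finite. It is a finite set containing $\bdy D$. We use Imanishi's theorem in the form given in \cite[Theorem 3.1]{GLP}.

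\begin{thm}\label{imanishi}
The set $D\setminus E$ is a disjoint union of finitely many invariant open sets $Y$, called \emph{pieces}. Each piece is either \emph{minimal}, meaning that every orbit in $Y$ is dense in $Y$, or a \emph{family of finite orbits}, meaning that $Y$ is a union of intervals of equal length and every orbit in $Y$ is finite and meets each of them.
\end{thm}

A family of finite orbits contains no endpoint of a base. So a word defined near a point of one of its intervals is defined on the whole interval. The next fact is also classical.

\begin{lem}\label{dense}
If $t\in\R^2$ has rationally independent coordinates and $m\ge1$, then $\{gt: g\in SL_2(\Z),\ g\equiv I \bmod m\}$ is dense in $\R^2$.
\end{lem}
\begin{proof}
By Euclid's algorithm, and since the subgroup has finite index, the orbit contains vectors $(a,b)$ tending to zero. Adding multiples of $mb$ to $a$ shows that its closure contains the first axis. The images of that axis under the subgroup are dense.
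\end{proof}

\subsection{Basic algorithms}
One can construct the fundamental surfaces and a system of spheres giving a prime decomposition. In an irreducible, $\bdy$--irreducible manifold, one can decide if a given normal surface is essential \cite{Haken,JO,JT}. We also use the decidability of \emph{Presburger arithmetic}, the first order theory of $(\Z,+,<)$ \cite{Presburger}.

\section{Re-writing}

\subsection{Systems and their graphs}
A \emph{system} $\S$ has finitely many \emph{letters} and finitely many \emph{relations} $U=V$, where $U$ and $V$ are nonempty strings of letters and reversed letters. A \emph{weighting} $w$ gives each letter $x$ an integer length $w_x\ge0$, so that the two sides of each relation have equal length. It is \emph{positive} if every $w_x>0$. Put $|w|=\sum w_x$. The weightings form a finitely generated monoid.

Regard $x$ as the interval $[0,w_x]$, and a relation as an isometry between two concatenations of intervals. The graph $\G(w)$ has a vertex at each non-integral multiple of $1/4$ in each letter. Each relation contributes an edge for each pair of vertices that it matches. Let $c(w)$ be the number of components of $\G(w)$. We take three vertices per unit of length so that $c$ will detect one-sided surfaces.

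Let $w$ and $w'$ be weightings, possibly of different systems. An \emph{$N$--map} is a function $f$ from the vertices of $\G(w)$ to those of $\G(w')$ such that
\begin{enumerate}
\item the letters can be cut into at most $N$ intervals in all, on each of which $f$ is an isometry into a letter;
\item adjacent vertices go to vertices at distance at most $N$ in $\G(w')$;
\item every vertex of $\G(w')$ is within distance $N$ of the image.
\end{enumerate}
The weightings are \emph{$N$--equivalent} if there are $N$--maps both ways. For fixed systems and fixed $N$, this is a Presburger condition on $(w,w')$. A composite of such maps is another, with a larger $N$.

An $N$--map is onto on components. So equivalent weightings have $c(w)=c(w')$, and the maps are bijective on components. Valences are bounded in terms of the systems. Hence the ratio of $|w|$ to $|w'|$ is bounded in terms of $N$ and the systems, and so is the ratio of the sizes of the smallest components.

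\subsection{Sequences of weightings}
Fix a nonprincipal ultrafilter on the positive integers, and identify sequences that agree for almost all indices. Equations and inequalities between sequences are meant for almost all indices. Something that does not depend on the index is \emph{fixed}. Systems, words, matrices and linear forms are always fixed, and $\Z$ always denotes the fixed integers.

From now on $w$ is a sequence of weightings of $\S$. A vertex of $\G(w)$ is a sequence of vertices, and two vertices are at \emph{finite distance} if a fixed integer bounds their distance. If all pairs in a family defined term by term are at finite distance, then one bound serves for all of them, as we see by choosing a worst pair in each term. Two sequences of weightings are \emph{equivalent} if they are $N$--equivalent for a fixed $N$.

In Sections 3 and 4 we are given $(\S,w)$, an integer $K\ge0$, and rational linear forms $\theta$ and $\nu$ that are integral on weightings. We assume:
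\begin{enumerate}
\item[(H1)] $w$ is positive, and the size of the smallest component of $\G(w)$ tends to infinity;
\item[(H2)] $\nu(v)>0$ and $\theta(v)\le c(v)$ for every nonzero weighting $v$;
\item[(H3)] $\lim\theta(w)/|w|\ge0$.
\end{enumerate}
For any sequence $a$ put $\bar a=\lim a/|w|$. We keep this scale when $w$ is changed. A length $a$ is \emph{small} if $\bar a=0$, and \emph{large} otherwise.

A \emph{pump} is a pair of sequences $w^-,w^+$ of positive weightings of $\S$ such that
\begin{itemize}
\item[-] both are equivalent to $w$, congruent to $w$ modulo $2$, and equal to $w$ on its small letters;
\item[-] $\nu(w^-)<\nu(w)<\nu(w^+)$;
\item[-] either $\theta(w^-)=\theta(w)=\theta(w^+)$, or $\theta(w^-)>\theta(w)+2K$.
\end{itemize}
Our aim is to show that a pump exists.

For each small letter $x$, add to $\S$ the relation $x=x$ and label it by $x$. We call these relations \emph{marks}. They only add loops to the graph, and they will never be split or deleted.

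A \emph{re-writing} of $(\S,w)$ is a system $\S'$ with correspondingly labelled marks, a sequence $w'$ of positive weightings of $\S'$, and a nonnegative integer matrix $A$ with no zero row or column, such that $Aw'=w$. We require, for \emph{every} weighting $v$ of $\S'$, that $Av$ is a weighting of $\S$, that $v$ and $Av$ give each mark the same length, and that they are $N$--equivalent with $N$ independent of $v$. The re-writing is \emph{injective} if $A$ is injective on weightings.

Re-writings compose and preserve (H1). In particular, every letter occurs in some relation. The simplest examples are subdividing a letter, and splitting a relation $U_1U_2=V_1V_2$ in two when $w$ gives $U_1$ and $V_1$ the same length.

\begin{lem}\label{repeat}
Suppose a re-writing of $(\S,w)$ is followed by an infinite sequence of injective re-writings $(\S_k,w_k)$, with $|w_k|$ strictly decreasing. Suppose one system, with its labelled marks, occurs infinitely often among the $\S_k$. Then there is a pump.
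\end{lem}
\begin{proof}
Keep only the occurrences of that system, and let $h_1,\dots,h_s$ generate its weightings. Let $A_k$ be the composite matrix, so $A_kw_k=w$. Put $\theta_k=\theta\circ A_k$ and $\nu_k=\nu\circ A_k$. By (H2),
\[
\theta_k(h_j)\le c(A_kh_j)=c(h_j),\qquad \nu_k(h_j)>0 .
\]
So we can pass to a subsequence of the $k$ along which each $\theta_k(h_j)$ is constant or strictly decreasing, each $\nu_k(h_j)$ is nondecreasing, and $A_k$ is constant modulo $2$. Renumber, and take $l=k+2K+1$. Set
\[
w^-=A_kw_l,\qquad w^+=A_lw_k .
\]
These are positive, equivalent to $w$ and congruent to it. Because of the marks, they agree with $w$ on its small letters.

Suppose a form is integral and nonnegative on weightings, and is positive on some $h_j$. Then it is at least $1$ on every positive weighting $v$, since $mv-h_j$ is a weighting for large $m$. Apply this to the forms $\theta_i-\theta_{i+1}$. Either they all vanish on weightings, and $\theta(w^\pm)=\theta(w)$, or $\theta(w^-)-\theta(w)=(\theta_k-\theta_l)(w_l)>2K$.

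The same remark gives $\nu(w^-)<\nu(w)<\nu(w^+)$, unless $\nu_l=\nu_k$ on weightings. Suppose they are equal, and let $B$ be the matrix of the re-writing from stage $k$ to stage $l$, so $A_l=A_kB$. Then $B$ is injective and preserves the finite level sets of $\nu_k$, so it permutes each of them. Since $|Bv|\ge|v|$ for all $v$, equality must always hold. But $|Bw_l|=|w_k|>|w_l|$.
\end{proof}

\subsection{Two infinite processes}
The first process uses Nielsen transformations.

\begin{lem}\label{quadratic}
If every large letter occurs exactly twice in the relations of some re-writing of $(\S,w)$, then there is a pump.
\end{lem}
\begin{proof}
Among such re-writings choose one with the fewest large letters. There is at least one large letter, and none occurs in a mark. Below, $x$ and $y$ may be reversed letters.

Take a relation containing a large letter. It has the form $U_0xU=V_0yV_1$, where $x,y$ are large, $U_0,V_0$ are small or empty, and $U_0$ is no longer than $V_0$. If necessary, subdivide $x$ to separate a small initial part of length $|V_0|-|U_0|$, and split the relation there. We obtain a relation $xU=V$ with $x$ large.

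Let $y$ now be the first letter of $V$. If $y$ were $x$ or its reverse, the vertices in $x$ would lie in components of at most two vertices, against (H1). If $x$ is at least as long as $y$, substitute $x=yx'$ everywhere and cancel $y$ from the front of the relation, omitting $x'$ or the relation if it is empty. Otherwise do the same with $x$ and $y$ exchanged. On graphs this contracts the edges between the two cancelled intervals, so it is an injective re-writing.

If the lengths of $x$ and $y$ had a small difference, there would now be fewer large letters, each still occurring twice. So the difference is large. Our relation again has a side beginning with a large letter, the number of occurrences of each letter is unchanged, and $|w|$ has decreased. We can repeat forever. Only finitely many systems arise, so Lemma \ref{repeat} applies.
\end{proof}

The second process is the collapsing process of the Rips machine. A \emph{band system} is a system whose letters are partitioned into ordered lists, called \emph{rows}, so that each side of each relation is a run of consecutive letters in a row, read in either direction. The relations are then \emph{bands}, their sides are \emph{bases}, and the length of a base is the \emph{width} of the band. A row is an interval, cut into letters by \emph{division points}; its ends count as division points. A letter is \emph{free} if it occurs exactly once in the relations. We use three re-writings.

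\smallskip\noindent{\bf - Cut.} Choose an integer point interior to a base. Subdivide letters so that it and the corresponding point of the other base are division points, and split the band there. This is injective if the first point was already a division point.

\smallskip\noindent{\bf - Collapse.} Let $x$ be free. Cut the band containing it at those ends of $x$ that are interior to the base. Delete $x$ and the band that now has $x$ as a base, breaking the row at $x$.

\smallskip\noindent{\bf - Merge.} Suppose a row carries exactly two bases, each equal to the whole row and belonging to different bands. Copy its division points onto the other base of one of these bands. Replace the two bands by their composite, and delete the row.

\smallskip
A collapse removes vertices of valence one, and a merge suppresses vertices of valence two. In both, the deleted letters are sums of new letters, and the new division points are determined by the old lengths. So both are injective re-writings. Both decrease $|w|$ and the total width of the bands by the same positive amount. Neither splits or deletes a mark.

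\begin{prop}\label{sparse}
Suppose a re-writing $(\S',w')$ is a band system of total width $W$, with $\overline W\le\overline{|w'|}$. Then there is a pump.
\end{prop}
\begin{proof}
Call a row \emph{isolated} if it carries the two bases of one band and no other base. Call a system \emph{tidy} if every other row carries at least three bases.

Suppose a row carries just one base, or just two bases from different bands. Collapse an end letter of this row as long as one is free. Each such collapse removes a letter from the row, adds none to it, and does not increase the number of bands. Eventually a band disappears, or both bases fill the row and we merge. Either way the number of bands drops. Thus any band system can be made tidy.

Now alternately make the system tidy and collapse a free letter. Let $\beta$ be the number of bands minus the number of rows. A merge preserves $\beta$. In a collapse, suppose $i$ ends of the letter are interior to its base and $j\ge i$ are interior to its row. Then $\beta$ changes by $i-j\le0$. The dimension $d$ of the solution space of the length equations does not increase either, since that space is spanned by weightings and the moves are injective.

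Each isolated row supports a nonzero weighting of its own, so there are at most $d$ such rows. In a tidy system the remaining $b$ bands and $r$ rows satisfy $2b\ge3r$ and $b-r=\beta$, so $b\le3\beta$. The number of letters is at most $d$ plus the number of bands. Hence only finitely many tidy systems occur. If the process never stops, Lemma \ref{repeat} applies.

If it stops, every letter occurs at least twice. The inequality $\overline W\le\overline{|w'|}$ still holds, and $2W$ is the sum of the lengths of all occurrences of letters. So each large letter occurs exactly twice, and Lemma \ref{quadratic} applies.
\end{proof}

\section{Twisting}

\subsection{The limit system}
In this section $\S$ is a band system. Measure positions in a row from its left end. For any weighting $v$, a word $g$ in the bands acts by $z\mapsto\pm z+\tau_g(v)$, where $\tau_g$ is a linear form with integer coefficients.

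The large rows, with the lengths $\bar w$, form a union of intervals $D$. The bands of large width form a family $X$ of isometries as in Section 2.3. A vertex at position $z$ in a large row \emph{lies over} the point $\bar z$. A word in $X$ that is defined near a compact subset of $D$ is defined at all vertices over that set. This remains true for every sequence $v$ with $\bar v$ close enough to $\bar w$.

Let $Y$ be a piece of $X$. Let $m_Y(x)$ be the measure of the part of $Y$ to the left of $x$ in its row, and let $w_Y$ give each letter the measure of its intersection with $Y$. Since $Y$ is invariant, $w_Y$ is a real solution of the length equations, and
\begin{equation}\label{measure}
m_Y(gx)=\pm m_Y(x)+\tau_g(w_Y)
\end{equation}
wherever $g$ is defined. Also $\bar w=\sum_Yw_Y$.

Let $V_Y$ be the smallest rational subspace containing $w_Y$. A rational form vanishing at $w_Y$ vanishes on $V_Y$. In particular, vectors in $V_Y$ solve the length equations and are zero on small letters. The rational vectors in $V_Y$ are exactly the vectors $\rho(w_Y)$, where $\rho:\R\to\Q$ is $\Q$--linear and is applied to each coordinate.

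\begin{lem}\label{zero}
For every piece $Y$, the form $\theta$ vanishes on $V_Y$.
\end{lem}
\begin{proof}
Choose a sequence $u$ of integer vectors in $V_Y$ with $\bar u=w_Y$, and put $v=w+u$. By \eqref{measure}, the map $h(x)=x+m_Y(x)$ conjugates $X$ to the limit system of $v$.

Fix $R$. Exclude the points $x\in D$ that some word of length at most $R$ takes to the limit of a division point. Also exclude those at which two such words of opposite sign agree. Only finitely many points are excluded. For any other $x$, take a vertex $z$ of $\G(w)$ over $x$ and a vertex $z'$ of $\G(v)$ over $h(x)$. The same words of length at most $R$ are defined at $x$, $z$ and $z'$. Two of them, $g$ and $g'$, agree at $z$ exactly when they agree at $x$ and $\tau_g(w)=\tau_{g'}(w)$; likewise for $z'$ and $v$. If they agree at $x$, then $\tau_g-\tau_{g'}$ vanishes at $w_Y$ by \eqref{measure}, and hence at $u$. So the balls of radius $R$ about $z$ and $z'$ have the same number of vertices. By (H1), this number exceeds $R$.

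Thus the proportion of vertices of $\G(v)$ in components with at most $R$ vertices tends to zero. As $R$ is arbitrary, $c(v)$ is small. Then (H2) gives $\theta(\bar w)+\theta(w_Y)\le0$, and (H3) gives $\theta(w_Y)\le0$. These numbers sum over $Y$ to $\theta(\bar w)\ge0$, so all are zero.
\end{proof}

\subsection{Periods}
Let $J$ be an open interval in a piece $Y$ that meets every orbit in $Y$. Let $P$ be an additive group of integer sequences. We say $P$ is a \emph{group of periods} for $v$ on $J$ if any two vertices of $\G(v)$ over $J$, whose positions differ by an element of $P$, are at finite distance. The next lemma generalizes Dehn twisting about an annulus or torus.

\begin{lem}\label{twist}
Given integer vectors $u_1,u_2\in V_Y$, there are an even integer $n>0$ and $\varepsilon>0$ with the following property. Suppose
\[
w'=w+\lambda_1u_1+\lambda_2u_2,\qquad \lambda_i\in nP,\quad|\bar\lambda_i|<\varepsilon,
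\]
and $P$ is a group of periods on $J$ for both $w$ and $w'$. Then $w'$ is positive and equivalent to $w$.
\end{lem}
\begin{proof}
Small letters are unchanged, so $w'$ is positive when $\varepsilon$ is small. Let $E^*$ consist of $E$ and the limits of the division points. Call the components of $D\setminus E^*$ \emph{cells}, and choose $\eta>0$ less than a third of the length of each cell.

Write $u_i=\rho_i(w_Y)$. Choose $n$ even so that $n\rho_i(m_Y(e))\in\Z$ for all $e\in E^*$. For $x\in E^*\cup(D\setminus Y)$ put
\[
s(x)=\lambda_1\rho_1(m_Y(x))+\lambda_2\rho_2(m_Y(x))\in P .
\]
The function $s$ is constant on the closure of any cell outside $Y$, and $\bar s=O(\varepsilon)$. In passing from $w$ to $w'$, a division point over $e$ moves by exactly $s(e)$.

Let $Q\subset Y$ be the compact set of points at distance at least $\eta$ from $D\setminus Y$. There are $r>0$ and finitely many words so that the $2r$--neighborhood of each point of $Q$ is carried into $J$ by one of them. For $\varepsilon$ small this gives the following, in both $\G(w)$ and $\G(w')$.
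\begin{itemize}
\item[($*$)] Two vertices over the $r$--neighborhood of a point of $Q$ are at finite distance if their positions differ by an element of $P$.
\end{itemize}

Cut each large row of $w$ at integer points lying over the midpoints of the cells. Define $f$ by translating the part over $e\in E^*$ by $s(e)$. On small rows let $f$ be the identity. Note that $f$ translates by $s(x)$ every vertex over the $\eta$--neighborhood of a point $x\in E^*\cup(D\setminus Y)$.

Consider the edge from a vertex $z$ to $\varphi(z)$, where $\varphi$ is a band. If $\varphi$ is small, or $\bar z$ is within $\eta$ of an end of the base, then $f$ moves both vertices as it moves the corresponding ends of the bases. So the edge goes to an edge. If instead $\bar z$ is within $\eta$ of a point $x\notin Y$ interior to the base, then $\varphi(x)\notin Y$. By \eqref{measure},
\[
s(\varphi x)=\pm s(x)+\tau_\varphi(w')-\tau_\varphi(w),
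\]
and again the edge goes to an edge. In the remaining case $\varphi(\bar z)\in Q$. Then the band $\varphi$ of $w'$ is defined at $f(z)$, and its value there differs from $f(\varphi(z))$ by an element of $P$ whose limit is $O(\varepsilon)$. By ($*$), the vertices $f(z)$ and $f(\varphi(z))$ are at finite distance.

A vertex missed by $f$ lies in a gap where $s$ jumps, and so near the midpoint of a cell in $Y$. It differs from a vertex in the image by that jump, and ($*$) applies again. Hence $f$ is an $N$--map for some fixed $N$. The same construction with $-s$ gives a map in the other direction.
\end{proof}

\begin{cor}\label{twistpump}
Let $\lambda$ and $t=(t_1,t_2)$ be linear forms with integer coefficients.
\begin{enumerate}
\item[(a)] Suppose $\lambda(w)$ is small and nonzero, and $\lambda(w_Y)=0$. Suppose $\Z\lambda(v)$ is a group of periods for $v$ on $J$ whenever $v-w\in V_Y$ and $\bar v=\bar w$. Then for each integer vector $u\in V_Y$ with $\nu(u)>0$ there is a pump of the form $w^\pm=w\pm n|\lambda(w)|u$.
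\item[(b)] Suppose $t(\bar w)$ and $t(w_Y)$ each have rationally independent coordinates. Suppose $\Z t_1(v)+\Z t_2(v)$ is a group of periods for $v$ on $J$ whenever $v-w\in V_Y$ and $\bar v$ is close enough to $\bar w$. Then for each $m\ge1$ there is a pump with $w^\pm-w\in V_Y$ and $t(w^\pm)=g^\pm t(w)$, where $g^\pm\in SL_2(\Z)$ and $g^\pm\equiv I\bmod m$.
\end{enumerate}
\end{cor}
\begin{proof}
The changes in Lemma \ref{twist} preserve parity and small letters. By Lemma \ref{zero} they preserve $\theta$. In (a) we have $\lambda(u)=0$, so Lemma \ref{twist} applies with $P=\Z\lambda(w)$.

In (b), $t$ maps $V_Y$ onto $\R^2$. Since $\nu(w_Y)>0$, we can choose integer vectors $u_1,u_2\in V_Y$, not both in the kernel of $\nu$, with $t(u_1)=(d,0)$ and $t(u_2)=(0,d)$ for some $d>0$. For $g\in SL_2(\Z)$ with $g\equiv I\bmod mnd$, put
\[
(\lambda_1,\lambda_2)=\frac1d\,(g-I)\,t(w).
\]
Then $t(w')=g\,t(w)$, so $t(w)$ and $t(w')$ generate the same group $P$, and $\lambda_i\in nP$. By Lemma \ref{dense} we can choose $g$ so that $|\bar\lambda_i|<\varepsilon$ and $\bar\lambda_1\nu(u_1)+\bar\lambda_2\nu(u_2)$ has either sign.
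\end{proof}

\subsection{Existence of a pump}
We show that if there are no periods, then Proposition \ref{sparse} applies. The next lemma is a weak form of Gaboriau's theorem on independent generators \cite{Gaboriau}. We prove the version we need using Makanin's process; compare Process II of \cite{BF}.

An isometry between nondegenerate closed intervals is a \emph{local word} if each point of its domain has a relative neighborhood on which it agrees with a word. It is \emph{piecewise a word} if its domain is a finite union of closed intervals on each of which it agrees with a word.

\begin{lem}\label{dichotomy}
Let $X$ be a finite family of isometries between nondegenerate closed subintervals of $[0,L]$. Then one of the following holds.
\begin{enumerate}
\item[(a)] There is a finite family $X'$ of restrictions of words in $X$, of total width at most $L$, so that each member of $X$ is piecewise a word in $X'$.
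\item[(b)] On some nondegenerate interval, local words act as translations by arbitrarily small nonzero amounts.
\end{enumerate}
\end{lem}
\begin{proof}
We allow two kinds of member: bands, which have two bases, and \emph{mirrors}, which reflect a single base. A mirror is recovered from its restriction to half its base, so we define its width to be half the length of the base. In (a) it is enough for $X'$ to consist of local words, since these can be cut up.

The proof is by induction on the number of bases. We may discard a band that is the identity, and one of two equal mirrors. We may replace an orientation reversing band, if the interiors of its bases meet, by the mirror on their union; this mirror is a local word. Each of these \emph{reductions} lowers the number of bases. Assume none applies, and that some base ends at $L$.

Choose a longest base $I$ ending at $L$, preferring a base of a band in case of a tie. Call $I$ the \emph{leader}, and let $\varphi$ be its member, directed so that $I$ is the domain. Move every other base $I_1$ ending at $L$ to $\varphi(I_1)$, composing or conjugating its member with $\varphi$. Since no reduction applies, only $I$ now ends at $L$. Let $L'$ be the largest of $L-\operatorname{width}(\varphi)$ and the right endpoints of the other bases. Cut off $\varphi|[L',L]$ and set it aside. If $\varphi$ is a mirror, what remains is the mirror on the middle part of $I$.

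Repeat. After $n$ steps we have a family in $[0,L_n]$ and have set aside total width $L-L_n$. All these isometries are local words in $X$, and each member of $X$ is piecewise a word in them. If a member is used up or a reduction applies, we finish by induction. So suppose the process continues forever, with leaders $I_n$ and with $L_n$ decreasing to $L_\infty$.

Lengths and right endpoints of bases never increase. Call a base \emph{live} if its right endpoint always exceeds $L_\infty$. For large $n$ all other bases lie in $[0,L_\infty]$. What remains of $I_n$ ends at $L_{n+1}$, so $|I_{n+1}|\ge|I_n|-2(L_n-L_{n+1})$. Hence $|I_n|$ has a limit $\delta$.

Suppose $\delta=0$. A live base is moved or cut infinitely often, and at those times is no longer than the leader. So the widths of the members having a live base tend to zero. For large $n$ their total width drops by exactly $L_n-L_{n+1}$ at step $n$, and therefore equals $L_n-L_\infty$. The other members have fewer bases and lie in $[0,L_\infty]$. Apply induction to them. We obtain (b), or (a) with total width at most $(L-L_n)+(L_n-L_\infty)+L_\infty$.

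Suppose $\delta>0$, and take $n$ large. If nothing is moved at step $n$, then the leader is the same as at step $n-1$, it belongs to a band, and $L_n$ was the right endpoint of the other base of that band. It follows that whenever the leader belongs to a band, the other base is live: either by this remark, or because it contains a moved base, which is live. The two bases then overlap, so the band is a nonzero translation by less than $L_n-L_\infty$. If this happens infinitely often, (b) holds on the middle half of $[L_\infty-\delta,L_\infty]$.

Otherwise the leader is eventually always a mirror, and something is moved at every step. When the leader changes, the old leader is moved. It is strictly shorter than the new leader $I_n$, but by less than $L_n-L_\infty$, since it stays live. The product of the two reflections is a translation by this difference. If this happens infinitely often, (b) holds again.

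Finally, suppose one mirror is the leader from some time on. A base moved at step $n$ acquires the left endpoint of $I_n$. Being live, it ends at $L_{n'}$ for some first $n'>n$, and it is unchanged until then. Meanwhile the mirror has been shortened at both ends. So at step $n'$ that base is longer than the leader, a contradiction.
\end{proof}

\begin{thm}\label{abstract}
For a band system satisfying {\rm(H1)--(H3)}, there is a pump.
\end{thm}
\begin{proof}
Suppose first that a word $g$ fixes a nondegenerate interval of $D$ pointwise, but $\tau_g(w)\ne0$. Choose an open subinterval $J$ lying in a piece $Y$. If $Y$ is a family of finite orbits, enlarge $J$ to a whole interval of $Y$. Then $J$ meets every orbit in $Y$, and $g$ is defined on $J$. The sequence $\tau_g(w)$ is small, and $\tau_g(w_Y)=0$ by \eqref{measure}. The powers of $g$ provide the periods required in Corollary \ref{twistpump}(a), with $\lambda=\tau_g$. So we may assume:
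\begin{itemize}
\item[($**$)] If words $g,g'$ agree on a nondegenerate interval of $D$, then $\tau_g(w)=\tau_{g'}(w)$.
\end{itemize}
Place the intervals of $D$ end to end and apply Lemma \ref{dichotomy}.

Suppose (b) holds, and let $J$ be an open interval with closure interior to the interval given there. The amounts of translation lie in the finitely generated group spanned by the coordinates of $\bar w$, whose subgroups of rank one are discrete. So two of them are rationally independent and have absolute values summing to less than $|J|$. Each of these two local words is given near the closure of $J$ by finitely many words with overlapping domains. By ($**$) and \eqref{measure}, the forms of these words agree on $w+V_Y$. Choose one form $t_i$ for each of the two local words.

Two points of $J$ that differ by $a\bar t_1+b\bar t_2$, with $a,b\in\Z$, can be joined within $J$ by $|a|+|b|$ steps. Indeed, if the two kinds of step go in opposite directions, one of them is always available; once a single direction remains, the path is monotone. It follows that orbits in $J$ are infinite, so $J$ lies in a minimal piece $Y$. By \eqref{measure}, $t(w_Y)=t(\bar w)$. The same ordering of steps joins vertices of $\G(v)$ over $J$ when $v-w\in V_Y$ and $\bar v$ is near $\bar w$. So Corollary \ref{twistpump}(b) gives a pump.

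Suppose (a) holds. For each member $g|I$ of $X'$, choose an interval with integer endpoints and limit $I$ on which the word $g$ is defined for $w$. Cut the bands used by $g$ at the successive images of these endpoints. Then add the restriction of $g$ to this interval as a new band. Because of the cuts, the new band is a composite of old ones for every weighting. So this is a re-writing.

By (a) and ($**$), each old band of large width can be cut into finitely many parts, each of which is small or agrees exactly, for $w$, with a word in the new bands. For a part of the second kind, cut the new bands at the successive images of its endpoints, and then delete the part. For every weighting, its length equation follows from those that remain, and its edges are replaced by paths of bounded length. So this too is a re-writing. The limit of the total width is now at most the length of $D$, and Proposition \ref{sparse} applies.
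\end{proof}

\section{Pumping normal surfaces}

We say a normal surface $F'$ \emph{$K$--matches} $F$ if
\begin{enumerate}
\item they have the same support, and their normal coordinates agree modulo $2$;
\item on each boundary torus where the slope of $F$ has length at most $K$, the surface $F'$ has the same slope; and if $F$ has at most $K$ curves on that torus, $F'$ has the same number.
\end{enumerate}
This relation is transitive.

\begin{thm}\label{pump}
Given $(M,\T)$ and $K$, there is an algorithm to compute an integer $N$ with the following property. If $F$ is a connected normal surface and $\|F\|>N$, then there are connected normal surfaces $F^-$ and $F^+$ that $K$--match $F$, are orientable if and only if $F$ is, and satisfy
\begin{equation}\label{sizes}
\|F\|/N\le\|F^-\|<\|F\|<\|F^+\| .
\end{equation}
If the genus of $F$ is at most $K$, then $F^-$ and $F^+$ can be chosen to have that genus.
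\end{thm}

\subsection{The band system of a support}
Fix a support $\Delta$. Take a one-letter row for each disk type in $\Delta$. For each face of each tetrahedron and each arc type occurring in that face, take a row whose letters are the one or two disk types containing the arc type, in order from the vertex. Join each such letter by a band to the corresponding one-letter row, respecting the order of the parallel disks. Join two of these rows by a band when a face gluing identifies their arc types. Finally, for each boundary torus $T$ met by $\Delta$, take a row $R_T$ representing the edge $e_T$. It has a letter for each of $p,q$ that occurs, joined to the row of that arc type.

The weightings of this system are the normal surfaces supported in $\Delta$. A two-sided component of the surface gives three components of the graph, and a one-sided component gives two. Thus $\hchi\le c$. Moreover, $c=3$ means connected and orientable, and $c=2$ means connected and non-orientable. Equivalence preserves both properties.

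Following the boundary curves gives paths of bounded length realizing the rotation of Section 2.1. So for any sequence of weightings:
\begin{itemize}
\item[(R)] Two vertices of $R_T$ whose positions differ by an element of $\Z p+\Z q$ are at finite distance.
\end{itemize}

\subsection{Computing the constant}
Call a normal surface $F$, connected or not, \emph{$N$--big} if $\|F\|>N$ and every component of its graph has more than $N$ vertices. Let $b_N(F)$ be the number of its boundary curves of length at most $N$. Consider two statements.

\medskip\noindent$\Phi_N$: \emph{For every $N$--big $F$, there are normal surfaces $F^\pm$ that $K$--match $F$, are $N$--equivalent to it, and satisfy \eqref{sizes}.}

\medskip\noindent$\Psi_N$: \emph{For every $N$--big $F$ with}
\begin{equation}\label{ineq}
\chi(F)+b_N(F)\ge-2K-4\|F\|/N,
\end{equation}
\emph{there are $F^\pm$ as in $\Phi_N$ with two further properties.}
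\begin{enumerate}
\item[(i)] \emph{On each torus $T$ met by $F$, either $F$ and $F^\pm$ have a common slope of length at most $N$, or $\bdy_TF^\pm=g^\pm\bdy_TF$ for matrices $g^\pm\in SL_2(\Z)$ with entries bounded by $N$.}
\item[(ii)] \emph{Either $\hchi(F^-)=\hchi(F)=\hchi(F^+)$, or $\hchi(F^-)>\hchi(F)+2K$.}
\end{enumerate}

For each $N$, both are sentences of Presburger arithmetic. Indeed, only finitely many supports, slopes and matrices are involved. In each case of (i), the change in the number of boundary curves is linear in the coordinates, since $SL_2(\Z)$ preserves the gcd.

\begin{prop}\label{eventually}
Both $\Phi_N$ and $\Psi_N$ hold for all sufficiently large $N$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{pump}]
Test $N=1,2,\dots$ until both sentences hold. A connected surface with $\|F\|>N$ is $N$--big, so $\Phi_N$ gives the first assertion.

Suppose its genus is at most $K$. Then $\hchi(F)\ge2-2K$. At most $4\|F\|/N$ of its boundary curves are longer than $N$, so \eqref{ineq} holds. The surfaces given by $\Psi_N$ are connected, so $\hchi(F^-)\le2$. This excludes the second alternative in (ii). Hence all three surfaces have the same genus.
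\end{proof}

\begin{proof}[Proof of Proposition \ref{eventually}]
Suppose one of the sentences fails for infinitely many $N$, and take a sequence of counterexamples $F$, with $N\to\infty$. For almost all indices the support is the same. Call a boundary torus met by this support \emph{short} if the slope on it is the same for almost all indices. Otherwise call it \emph{long}; the length of the slope then tends to infinity.

On a short torus we have $(p,q)=m_T(a,b)$, with $a,b$ fixed and coprime. Divide $R_T$ into $a+b$ letters of length $m_T$, and join each to the next by an orientation preserving band. The weightings are now the surfaces supported in $\Delta$ that have the given slope, or no boundary, on each short torus. By (R), the new edges join vertices that were already a bounded distance apart. So the new graph is uniformly equivalent to the old one.

Let $w$ be the sequence of weightings given by the counterexamples, and let $\nu$ be the size. Then (H1) holds. Any pump gives surfaces $F^\pm$ that $K$--match $F$. For this, note that slopes of length at most $K$ lie on short tori, and that $m_T$ is a small letter if it is at most $K$. The equivalence and \eqref{sizes} hold with a fixed constant in place of $N$, and therefore with $N$ for almost all indices. If the failing sentence is $\Phi_N$, we take $\theta=0$, and Theorem \ref{abstract} gives a contradiction.

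For $\Psi_N$, take
\[
\theta=\chi+\sum_{T\text{ short}}m_T .
\]
Since $\theta\le\hchi\le c$, we have (H2). The number of curves on long tori is small, so \eqref{ineq} gives (H3). It is enough to find a pump that changes $\bdy_Tw$ by a fixed matrix of $SL_2(\Z)$ on each long torus. Then (i) holds, and $\hchi$ changes as $\theta$ does, so (ii) holds too.

If $R_T$ is small for every long torus, any pump leaves these rows unchanged, and Theorem \ref{abstract} finishes the proof. So suppose a piece $Y$ meets $R_{T_1}$, where $T_1$ is long. Let $T_1,\dots,T_r$ be all the long tori whose rows meet $Y$, and write $\bdy_i$ for $\bdy_{T_i}$. Vectors in $V_Y$ have no boundary on the other long tori.

\smallskip
\emph{We claim that $r\le2$.} Fix $i$. We first cover the closure of $Y$ by finitely many closed intervals, each carried into $R_{T_i}$ by a word. For a family of finite orbits this is immediate. Suppose $Y$ is minimal. Each point of $Y$ has a neighborhood carried into $R_{T_i}$. At an end of an interval of $Y$, consider the one-sided germ pointing into $Y$. If all its images under words were germs at ends of intervals of $Y$, then nearby points would have finite orbits. So some word carries it to a germ at a point of $Y$, and a further word carries it into $R_{T_i}$. Compactness gives the cover.

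Take these covers for all $i$. Consider the finitely many numbers $m_Y(a)$, where $a$ is the limit of a division point, or an endpoint of one of the covering intervals or of its successive images. Choose a $\Q$--linear map $\rho:\R\to\Q$ that is integral and order preserving on these numbers. To find one, approximate a basis of their rational span by rationals and clear denominators. Then $u=\rho(w_Y)$ is a nonzero weighting. The images of the covering intervals under $\rho\circ m_Y$ cover its rows, and by \eqref{measure} the same words carry them into $R_{T_i}$. So every component of the surface $u$ meets each of $T_1,\dots,T_r$. Each component therefore contributes at most $2-r$ to $\theta(u)$. By Lemma \ref{zero}, $\theta(u)=0$. This proves the claim.

\smallskip
If $r=2$, Lemma \ref{pairing} extends by linearity to give
\begin{equation}\label{two}
\det(\bdy_1v,\bdy_1u)=\pm\det(\bdy_2v,\bdy_2u)
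\end{equation}
for all $u\in V_Y$ and all solutions $v$ of the length equations, with a fixed sign. The short tori contribute nothing, since the two slopes agree there.

Up to a finite set, $Y\cap R_{T_1}$ is invariant under the limit rotation. Such a set has the same density in the two arcs of lengths $\bar p$ and $\bar q$, when both are nondegenerate. So $\bdy_1w_Y$ is a positive multiple of $\bdy_1\bar w$. Let $J$ be an interval of $Y$ in $R_{T_1}$. Property (R) provides the periods on $J$ needed in both parts of Corollary \ref{twistpump}.

\smallskip
\emph{Case A. The vector $\bdy_1\bar w$ has rational direction.} Then $\bdy_1V_Y$ is the line in that direction. Choose an integer vector $u\in V_Y$ close to the ray through $w_Y$, so that $\bdy_1u\ne0$ and $\nu(u)>0$. Put $\lambda(v)=\det(\bdy_1v,\bdy_1u)$. Then $\lambda(w_Y)=0$ and $\lambda(w)$ is small. It is nonzero because $T_1$ is long. Corollary \ref{twistpump}(a) gives a pump whose members have the form $w+k\lambda(w)u$, with $k$ fixed. By \eqref{two}, their boundaries on $T_i$ are
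\[
\bdy_iw\pm k\det(\bdy_iw,\bdy_iu)\,\bdy_iu .
\]
This is the image of $\bdy_iw$ under a fixed transvection in $SL_2(\Z)$.

\smallskip
\emph{Case B. The direction is irrational.} Apply Corollary \ref{twistpump}(b) with $t=\bdy_1$, so that $\bdy_1w^\pm=g^\pm\bdy_1w$. Suppose $r=2$. Since $\bdy_1V_Y=\R^2$, equation \eqref{two} gives a rational matrix $H$ with $\bdy_1v=H\bdy_2v$ for every solution $v$. It is invertible because $\bdy_1$ is onto. Hence
\[
\bdy_2w^\pm=H^{-1}g^\pm H\,\bdy_2w .
\]
If the modulus $m$ is chosen sufficiently divisible, then $H^{-1}g^\pm H\in SL_2(\Z)$.

In each case we have the required pump, contradicting the choice of the surfaces $F$.
\end{proof}

\section{Finding surfaces with boundary conditions}

Given a set of conditions $\P$, choose $K$ at least as large as the genus, the numbers of curves and the lengths of the slopes named in $\P$. Compute $N$ from Theorem \ref{pump}.

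The support of a normal surface determines which boundary tori it meets. Its coordinates modulo $2$ determine its class in $H_2(M,\bdy M;\Z/2)$, and so determine if a connected surface separates. Thus, if a connected, orientable normal surface $F$ satisfies $\P$ and $\|F\|>N$, we can choose $F^-$ and $F^+$ to satisfy $\P$.

\subsection{Conditions $B$ and $B_\gamma$}

\begin{thm}\label{find}
Suppose $M$ is irreducible and $\bdy$--irreducible. Given a set of conditions $\P$, there is an algorithm that constructs an essential surface satisfying $\P$ or reports that there is none.
\end{thm}
\begin{proof}
Suppose there is such a surface. Make it normal and of least weight in its isotopy class, and call it $F$. Replace $F$ by $F^-$ repeatedly until the size is at most $N$. The result is connected and orientable, satisfies $\P$, and has the original support. By Theorem \ref{carrier} it is essential. So it is enough to test the finitely many normal surfaces of size at most $N$.
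\end{proof}

Running the algorithm first with no condition on the genus, and then with genus $0,1,2,\dots$, also computes the least genus compatible with given boundary conditions.

\begin{cor}
Conditions $B$ and $B_\gamma$ are decidable for every link-manifold. When the required planar surface exists, it can be constructed.
\end{cor}
\begin{proof}
Construct spheres giving a prime decomposition, and let $M_B$ be the factor containing $B$. An essential surface can be made disjoint from the spheres by exchanging disks. This changes neither its topological type, nor its boundary, nor the induced map of fundamental groupoids, so it remains essential. Conversely, an essential surface with boundary in $M_B$ gives one in $M$. So the answers for $M$ and $M_B$ agree; compare \cite[Proposition 4.2]{JRS}. If $M_B$ is a solid torus, its only essential surface is the meridian disk, which can be constructed. Otherwise Theorem \ref{find} applies.
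\end{proof}

\begin{rem}
In \cite{JRS}, $\bdy$--incompressibility is not part of the definition of an essential surface. For surfaces with boundary in an irreducible link-manifold, the definitions agree. In a reducible one, the only additional surfaces with boundary are annuli that are parallel into the boundary of a prime factor.
\end{rem}

\subsection{Finding all the surfaces}

\begin{thm}\label{finite}
Suppose the interior of $M$ is hyperbolic of finite volume. Given a set of conditions $\P$, there is an algorithm to decide if infinitely many isotopy classes of essential surfaces satisfy $\P$. If there are infinitely many, their Euler characteristics are unbounded. If not, each is represented by a normal surface of size at most $N$.
\end{thm}
\begin{proof}
Compute $\kappa\ge1$ so that $\|G\|\le-\kappa\chi(G)$ for every fundamental surface $G$ with $\chi(G)<0$. Compute $n\ge0$ so that $-\chi(G)\le n$ for every normal surface $G$ with $\|G\|\le N$. Put $C=\max(N,\kappa n)$.

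Let $F$ be an essential normal surface of least weight in its isotopy class, satisfying $\P$. Every essential surface in $M$ has negative Euler characteristic. By Theorem \ref{carrier}, so does each fundamental surface whose support lies in that of $F$; for a one-sided surface, consider its double. Hence
\begin{equation}\label{kappa}
\|F'\|\le-\kappa\chi(F')
\end{equation}
for every normal surface $F'$ with the support of $F$.

If $\|F\|>N$, pass to $F^+$ repeatedly. We obtain essential surfaces satisfying $\P$ whose sizes tend to infinity. By \eqref{kappa} their Euler characteristics are unbounded. Thus there are infinitely many classes if and only if some such $F$ has $\|F\|>N$. This proves the last two assertions.

We claim that there are infinitely many classes if and only if some essential normal surface $G$ satisfies $\P$ and
\[
\|G\|\le NC,\qquad-\chi(G)>n .
\]
This can be checked by inspection. If $G$ exists, a least weight representative of its class has size greater than $N$, by the choice of $n$. Conversely, if there are infinitely many classes, some least weight representative $F$ has $\|F\|>C$. Pass to $F^-$ repeatedly, and let $G$ be the last surface of size greater than $C$. Then $\|G\|\le NC$ by \eqref{sizes}, and $-\chi(G)>n$ by \eqref{kappa}.
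\end{proof}

\begin{cor}
There are algorithms to decide if each of the following sets of isotopy classes is finite and, if it is, to construct representatives of all its members:
\begin{enumerate}
\item the connected, orientable incompressible surfaces in a closed, orientable hyperbolic $3$--manifold;
\item the incompressible Seifert surfaces of a hyperbolic knot in $S^3$;
\item the essential surfaces of a given genus, with any number of boundary curves, in a hyperbolic link-manifold;
\item the spheres giving essential tangle decompositions of a hyperbolic link in $S^3$.
\end{enumerate}
\end{cor}
\begin{proof}
Apply Theorem \ref{finite}. In (1) take $\P$ empty. In (2) require one boundary curve, of longitudinal slope. In (3) require the genus. In (4) take each nonempty sublink in turn, and require genus zero, meridional slope on its tori, and no boundary on the others.
\end{proof}

\end{document}
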